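\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\dd}{\,{\rm d}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\begin{document}
\title{The Price of Memory in Robbins' Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Independent scores from a known continuous distribution are inspected one at a time, and one of them must be accepted so as to minimise its expected rank. The optimal rule is known to depend on the entire history. We determine how much of that history has to be stored. In the limit of many observations, the best rule with a clock and $b$ bits of memory exceeds the optimal expected rank $v$ by an amount of exact order $b^{-3}$. The lower bound holds for every way of encoding the past, so an $\varepsilon$-optimal automaton needs $\exp(\Theta(\varepsilon^{-1/3}))$ states. Nevertheless, $v$ can be computed to accuracy $\varepsilon$ by a randomised algorithm in $\varepsilon^{-2-o(1)}$ operations. Both results rest on a pathwise localisation of the optimal stopping boundary in the planar Poisson process.
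\end{abstract}

\section{Introduction}

In the full-information best-choice problem \cite{GM} the decision maker needs to keep one number, the running minimum. Gnedin and Carreira \cite{GC1}, building on Enns \cite{Enns}, studied what happens when nothing is kept, and found that the limiting success probability falls from $0.5801$ to $0.5620$. They point to two related problems that lack a simple recursive structure: the unit-memory problem of Rubin and Samuels \cite{RS}, and Robbins' problem of minimising the expected rank with full information. Here we treat the whole range between no memory and perfect memory for Robbins' problem.

The limiting value $v$ in that problem is unknown; the published bounds are $1.908\le v\le 2.32614$ \cite{BF1,MS}. The obstacle is that the optimal rule uses every past score \cite{BF2,Bruss}. Gnedin \cite{G07} showed that this dependence survives in the Poisson limit, and that memoryless rules \cite{AS,BF1} are strictly suboptimal there. Recent work replaces the history by something smaller. Brice, Bruss, Majumdar and Raskin \cite{BBMR} construct finite-state abstractions and solve them for up to $100$ observations. Goldenshluger and Malinovsky \cite{GMal} develop dynamic programming for rank-dependent rewards, and Gnedin and Carreira \cite{GC2} solve truncated problems with one- and two-dimensional states. Simple rules do well in the computations of \cite{BBMR,GC2}. To our knowledge, however, no rate was known at which the best finite-memory rule approaches $v$.

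We prove that the price of having only $b$ bits is of exact order $b^{-3}$. For comparison, in the best-choice problem it is $O(2^{-b})$. The exponent has a simple explanation. When a fraction $1/r$ of the time remains, the optimal threshold is near the score of rank $2r$, and the search is still running with probability of order $r^{-2}$. Misjudging ranks by a few units throughout this period, whose length is of order $1/r$, costs order $r^{-3}$. With $b$ bits, ranks can be tracked to this precision only up to order $b$.

It follows that every finite-state approach to Robbins' problem needs a number of states exponential in $\varepsilon^{-1/3}$. Our second result is that simulation avoids this barrier: $v$ can be computed in $\varepsilon^{-2-o(1)}$ operations, which is the exponent of a plain Monte Carlo average. The truncation scheme of \cite{BF1} needs exponential storage, and the algorithm of Goldberg and Chen \cite{GoC}, which covers Robbins' problem, is polynomial only for fixed accuracy.

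The Poisson model and the threshold form of the optimal rule come from \cite{G07}. Our lower bound uses a hypercube of local perturbations, as in Assouad's method in statistics. Our estimator is of the multilevel Picard type \cite{EHJK,BJKK}; see \cite{SW} for nested expectations of fixed depth. The main new ingredient is that the optimal boundary stays in a region of small area around the hyperbola $2/(1-t)$.

Section 2 states the results. Section 3 sets up the Poisson model, locates the boundary and derives a formula for the excess risk. Section 4 proves the two memory bounds and transfers them to discrete time. Section 5 gives the algorithm. The letters $c,C$ denote positive absolute constants that may change from line to line.

\section{Minimum rank in discrete time}

Let $X_1,\dots,X_n$ be independent scores with a known continuous distribution, the smallest having rank one. Let $U$ be an independent source of randomness. A \emph{rule} consists of decision functions $a_j(X_1,\dots,X_j;U)\in\{0,1\}$ with $a_n=1$, and selects the first $X_j$ with $a_j=1$. Its \emph{risk} is the expected rank of the selected score among all $n$. The minimal risk $v_n$ increases to a finite limit $v$ \cite{BF1}.

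A rule \emph{uses $b$ bits} if for every $i$ there is a statistic $S_i(X_1,\dots,X_i;U)\in\{1,\dots,2^b\}$ such that all $a_j$ with $j>i$ depend on $X_1,\dots,X_i$ only through $S_i$. This includes every automaton with $2^b$ states and arbitrary time-dependent, randomised transitions. The current score is seen exactly, and the clock is free. The case $b=0$ is the memoryless constraint of \cite{GC1}, with randomisation allowed. Let $v_n(b)$ be the infimum of the risk over rules using $b$ bits.

\begin{theorem}\label{main}
For every integer $b\ge0$,
\[
\frac{c}{(1+b)^3}\ \le\ \liminf_{n\to\infty}v_n(b)-v\ \le\ \sup_n v_n(b)-v\ \le\ \frac{C}{(1+b)^3}.
\]
The upper bound is achieved by a randomised automaton with at most $2^b$ states.
\end{theorem}

For the next result, an operation is a step of real arithmetic, a memory access, an evaluation of an elementary function, or a draw from a uniform, Poisson or binomial distribution.

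\begin{theorem}\label{alg}
There is a randomised algorithm which, given $\varepsilon$, returns $\widehat v$ with $\E(\widehat v-v)^2\le\varepsilon^2$ in an expected number $\varepsilon^{-2-o(1)}$ of operations, as $\varepsilon\to0$. In the Poisson model below, a rule with risk at most $v+\varepsilon$ can be run at the same cost, given access to the number of past scores below any level.
\end{theorem}

\section{The PPP framework}

\subsection{Histories and values}

Let $\Pi$ be a planar Poisson process (PPP) of unit rate in $[0,1)\times[0,\infty)$. An atom $(t,x)$ is a score $x$ arriving at time $t$. Write
\[
r=r(t):=\frac1{1-t},\qquad N_t(y):=\#\,\Pi\cap([0,t]\times[0,y)).
\]
Note that ${\rm d}t=r^{-2}{\rm d}r$. The conditional expected rank of an atom at its arrival is
\[
\ell(t,x):=1+N_t(x)+x/r .
\]
A rule has a predictable decision function $a(t,x)\in\{0,1\}$, which may use $U$. It selects the first atom $(\tau,\xi)$ with $a=1$, and this atom must exist almost surely. The risk is $\E\ell(\tau,\xi)$. Its infimum equals $\lim v_n$ \cite{G07}, as we shall also see in Section \ref{discrete}; from now on $v$ denotes this infimum. A rule uses $b$ bits if, for each $t_0$, the decisions after $t_0$ depend on the atoms up to $t_0$ only through a statistic with $2^b$ values. The corresponding infimum is $v(b)$.

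We also need a version in which past scores above a level $\Lambda\in[1,\infty]$ are averaged out. Define $\ell^\Lambda$ as $\ell$, with $N_t$ replaced by
\[
N^\Lambda_t(y):=N_t(y\wedge\Lambda)+t(y-\Lambda)_+ .
\]
This section treats all $\Lambda$ at once, with constants independent of $\Lambda$. Only Section \ref{upper} uses $\Lambda<\infty$.

A \emph{history} is a nonnegative, nondecreasing, left-continuous function $N$. If we start at time $t$ with history $N$, the history at time $s$ is $N+N_s^\Lambda-N_t^\Lambda$, which in this section we denote by $N_s$. Let
\[
V(t,N):=\inf_{\tau>t}\E\big[1+N_\tau(\xi)+\xi/r(\tau)\big].
\]
Clearly $V$ is nondecreasing in $N$. Under any rule started at $t$, the score $\xi$ has density at most $1-t$, so
\begin{equation}\label{L1}
|V(t,N)-V(t,N')|\le(1-t)\int_0^\infty|N-N'|\dd y .
\end{equation}
We use the known solution of Moser's problem \cite[Section 3]{G07}: every rule started at $t$ has $\E\xi\ge2r(t)$, with equality for the \emph{hyperbolic rule}, whose threshold at time $s$ is $2r(s)$. For a deterministic threshold, given $(\tau,\xi)$, the earlier atoms form a PPP with the subgraph removed. Hence
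\begin{equation}\label{det}
\text{risk}\ \le\ 1+\E N(\xi)+\E\xi/r(t).
\end{equation}
In particular $v(0)\le3$.

Rejecting a score $x$ changes $N$ to $N^{+x}$, which is $N+{\bf 1}_{(x,\infty)}$ if $x<\Lambda$ and $N$ otherwise. Define the disadvantage of stopping and the threshold by
\begin{align*}
D(x)=D(t,N,x)&:=1+N(x)+x/r-V(t,N^{+x}),\\
\theta(t,N)&:=\sup\{x:D(x)\le0\}.
\end{align*}
The function $V(t,N^{+x})$ is nonincreasing in $x$ and lies between $V(t,N)$ and $V(t,N)+1$. Therefore $D$ increases with slope at least $1/r$.

\subsection{A band around the hyperbola}

We measure the irregularity of a history by
\[
\|N\|_t:=\sup_{y\ge0}\frac{|N(y)-ty|}{(1+y)^{2/3}} .
\]
For $k\ge1$ put
\[
h_k^-(t):=(2r-9kr^{2/3})_+,\qquad
h_k^+(t):=\begin{cases}(8+4\log k)\,r,& r<k^3,\\ 2r+15kr^{2/3},& r\ge k^3.\end{cases}
\]
Then $h_k^-\le2r\le h_k^+\le17kr$, and direct integration gives
\begin{equation}\label{area}
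\int_0^1(2r-h_k^-)\dd t\le6\log k+16,\qquad \int_0^1(h_k^+-2r)\dd t\le C\log^2(2k).
\end{equation}

\begin{lemma}\label{band}
Let $k\ge\max(1,\|N\|_t)$. Then $|V(t,N)-2r|\le5kr^{2/3}$, and the hyperbolic rule has risk at most $2r+5kr^{2/3}$. Moreover, $D(x)<0$ for $x<h_k^-(t)$, and $D(x)\ge1$ for $x\ge h_k^+(t)$.
\end{lemma}

\begin{proof}
By (\ref{det}) and Jensen's inequality, the hyperbolic rule has risk at most $1+2r+k(1+2r)^{2/3}$. In the other direction, $(1+y)^{2/3}\le r^{2/3}(1+y/r)$ gives
\begin{equation}\label{linear}
N(y)\ge(t-kr^{-1/3})\,y-kr^{2/3}.
\end{equation}
If the slope here is nonnegative, Moser's bound yields $V\ge2r-2-3kr^{2/3}$. Otherwise this inequality is trivial. The first two claims follow, and with them
\[
|D(x)-(x-2r)|\le1+k(1+x)^{2/3}+5kr^{2/3}.
\]
This proves the claim about $h_k^-$. For $r\ge k^3$ it also gives $D(h_k^+)\ge1$, since then $h_k^+\le17r$.

Now let $r<k^3$, $\lambda=8+4\log k$ and $x=\lambda r$. Consider the threshold $\max(x,2r(s))$. With probability $p=e^{2-\lambda}=e^{-6}k^{-4}$ the rule survives until the hyperbola reaches $x$, and then $\xi$ has mean $x$. Otherwise $\xi$ is uniform on $[0,x]$. So $\E\xi=(1+p)x/2$ and $\E N(\xi)\le N(x)+3pkx$. By (\ref{det}),
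\[
D(x)\ge\lambda(1-p)/2-3pk\lambda r-1\ge\lambda\big(\tfrac12-4pk^4\big)-1\ge1 .\qedhere
\]
\end{proof}

\subsection{Survival probabilities}

The irregularity of the whole configuration is
\[
\kappa=\kappa(\Pi):=1+\sup_{t\le s,\ y}\frac{\big|\#\,\Pi\cap((t,s]\times[0,y))-(s-t)y\big|}{(1+y)^{2/3}} .
\]
Starting from $(t,N)$ with $k\ge\max(1,\|N\|_t)$, we have $\|N_{s-}\|_s\le2k\kappa$ at all later times. A \emph{hole} is a deterministic Borel subset of $\{(t,x):x\le2r(t)\}$.

\begin{lemma}\label{tail}
Uniformly over holes $H$, $\ \Prob[\kappa(\Pi\setminus H)>k]\le Ce^{-ck}$.
\end{lemma}

\begin{proof}
We may assume $k$ is large. For $2^j\le1+y<2^{j+1}$, approximate the rectangle from inside and outside on a grid with mesh $2^{-j}$ in time and $1$ in score. This changes its area by $O(1)$ and leaves $O(8^j)$ rectangles. By Bernstein's inequality, each has a deviation of more than $ck2^{2j/3}$ with probability at most $2\exp(-ck2^{j/3})$. Summing over $j$ settles the case $H=\varnothing$. The number of atoms in $H$ with score below $y$ is Poisson with mean at most $2+2\log(1+y)$. The same dyadic estimate therefore bounds the effect of deleting them.
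\end{proof}

\begin{lemma}\label{surv}
Let $a\ge1$. Suppose that a rule started at $t$ accepts every atom under the curve $h^-_{a\kappa}$. Then for $s\ge t$ and every nonnegative functional $\Phi(\Pi,U)$,
\[
\E[\Phi\,{\bf 1}(\tau>s)]\le Ca^6\Big(\frac{r(t)}{r(s)}\Big)^2\sup_{H}\|\Phi(\Pi\setminus H,U)\|_2 ,
\]
where the supremum is over holes.
\end{lemma}

\begin{proof}
On the event $\{2^{j-1}<\kappa\le2^j,\ \tau>s\}$, $j\ge0$, the region $H_j$ under $h^-_{a2^j}$ over $(t,s]$ is empty. By (\ref{area}), $H_j$ is empty with probability at most $C(a2^j)^6(r(t)/r(s))^2$. Given that it is empty, $\Pi$ is distributed as $\Pi\setminus H_j$. By the Cauchy--Schwarz inequality and Lemma \ref{tail}, the conditional mean of $\Phi\,{\bf 1}(\kappa>2^{j-1})$ is at most $C\exp(-c2^j)\|\Phi(\Pi\setminus H_j,U)\|_2$. Now sum over $j$.
\end{proof}

In particular, suppose that a rule started at $0$ has threshold between $h^-_{C\kappa}$ and $C\kappa r$. Then $\xi\le C\kappa r(\tau)$, and the lemma gives
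\begin{equation}\label{mom}
\E[\kappa(1+\xi)^q]\le C_q\qquad(0<q<2).
\end{equation}

\subsection{The excess risk}

For an atom $(s,x)$ write $D_s=D(s,N_{s-},x)$, with positive and negative parts $D_s^\pm$. Call the decision at $(s,x)$ \emph{wrong} if it accepts while $D>0$, or rejects while $D<0$.

\begin{prop}\label{regret}
Let $\|N\|_t<\infty$. The rule $\tau^*$ with threshold $\theta_s=\theta(s,N_{s-})$ is optimal. For every rule $\sigma$ of finite risk,
\begin{equation}\label{excess}
\begin{split}
\text{\rm risk}(\sigma)-V(t,N)&=\E D_\sigma^++\E\sum_{s<\sigma}D_s^-\\
&=\E\int_t^\sigma\!\!\int_{\{x\ {\rm wrong}\}}|D(s,N_{s-},x)|\dd x\dd s .
\end{split}
\end{equation}
\end{prop}

\begin{proof}
Put $V_s=V(s,N_s)$ and fix $T<1$. Consider the predictable curve $h^+_{k_s}(s)$ with $k_s=\max(1,\|N_{s-}\|_s)$. Let $T_0=t$, and let $T_1,T_2,\dots$ list in order the arrivals under this curve before $T$, the time $\sigma$ if $\sigma<T$, and finally $T$. By Lemmas \ref{band} and \ref{tail}, the length of the list and $\sup_{s\le T}V_s$ have all moments.

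Above the curve $D\ge1$. So a $\delta$-optimal rule stops there with probability at most $\delta$, since otherwise it could be improved by more than $\delta$ by continuing. Letting $\delta\to0$ and using the strong Markov property, we see that such atoms can be ignored in Bellman's equation. As the minimum of the stopping loss and $V_s$ is $V_s-D_s^-$, the equation reads
\[
V_{T_i}=\E\big[V_{T_{i+1}}-D^-_{T_{i+1}}\,\big|\,{\cal F}_{T_i}\big],
\]
where $({\cal F}_s)$ is the filtration and $D^-=0$ at times without an atom. Let $\ell_\sigma$ be the loss of $\sigma$. Summing up to $\sigma\wedge T$ and using $V_\sigma-D_\sigma^-=\ell_\sigma-D_\sigma^+$, we obtain
\[
V(t,N)=\E[\ell_\sigma-D_\sigma^+;\sigma\le T]+\E[V_T;\sigma>T]-\E\sum_{s<\sigma,\,s\le T}D_s^- .
\]
For $\sigma=\tau^*$ the $D$-terms vanish, and $\tau^*<1$ almost surely by Lemma \ref{surv}. Letting $T\to1$ proves optimality. For $\sigma$ of finite risk, $\E[V_T;\sigma>T]\le\E[\ell_\sigma;\sigma>T]\to0$. This gives the first equality in (\ref{excess}). The second is the compensation formula.
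\end{proof}

The value depends on the history only through its primitive, which allows rounding errors to cancel.

\begin{lemma}\label{sens}
Let $\varphi$ be nondecreasing, with $\varphi(\lambda z)\le\lambda^{9/4}\varphi(z)$ for $\lambda\ge1$. Suppose that $k\ge\max(1,\|N\|_t,\|N'\|_t)$ and $|\int_0^z(N'-N)\dd y|\le\varphi(1+z)$ for all $z$. Then
\[
|V(t,N')-V(t,N)|\le Ck^9\varphi(r)/r .
\]
\end{lemma}

\begin{proof}
Apply the rule that is optimal for $N$ to the history $N'$. By the compensation formula,
\[
V(t,N')-V(t,N)\le\E(N'-N)(\xi)=\E\int_t^{\tau^*}\!\!\int_0^{\theta_s}(N'-N)\dd y\dd s .
\]
Since $1+\theta_s\le35k\kappa r(s)$, Lemma \ref{surv} with $a=2k$ bounds this by
\[
Ck^9\varphi(r)\int_t^1(r(s)/r)^{9/4-2}\dd s=Ck^9\varphi(r)/r .
\]
Now exchange $N$ and $N'$.
\end{proof}

\section{Choice with $b$ bits}

\subsection{The lower bound}

We need the memory restriction at one instant only.

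\begin{prop}\label{low}
There is a constant $M$ with the following property. Let $R\ge M(1+b)$ and $t_0=1-1/R$. Suppose that the decisions of $\sigma$ during $(t_0,1-1/(2R)]$ depend on the atoms up to $t_0$ only through a statistic $S$ with $2^b$ values. Then $\sigma$ has risk at least $v+cR^{-3}$.
\end{prop}

\begin{proof}
We choose in turn a large constant $k$, a small constant $\delta\le1/12$, and $M$. Put $t_1=t_0+\delta/R$. Let $\Delta$ be the excess risk of $\sigma$, which we may assume finite.

\smallskip\noindent
\emph{Step 1: a long search.} Let $E$ be the event that
\begin{itemize}
\item[(i)] there is no atom under $h_k^+$ up to time $t_1$;
\item[(ii)] $\kappa\le k$;
\item[(iii)] $N_{t_1}(y)-N_{t_0}(y)\le4\delta y/R$ for all $y$.
\end{itemize}
By (\ref{area}), (i) has probability at least $cR^{-2}$. Conditioning on (i) deletes the atoms of a hole and those of a further region of area at most $C\log^2(2k)$. By Lemma \ref{tail} and Markov's inequality, (ii) then has probability at least $3/4$ if $k$ is large. The ratio $(N_{t_1}(y)-N_{t_0}(y))/y$ is a reversed martingale with mean $\delta/R$. So (iii) has probability at least $3/4$, and deleting atoms only helps. Hence $\Prob[E]\ge cR^{-2}$.

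On $E$ every atom up to $t_1$ has $D\ge1$. Thus (\ref{excess}) gives $\Prob[E,\sigma\le t_1]\le\Delta$, and
\begin{equation}\label{alive}
\Prob[E,\ \sigma>t_1]\ge cR^{-2}-\Delta .
\end{equation}

\smallskip\noindent
\emph{Step 2: hidden bits.} Consider the intervals $I=[i,i+1)$, $i$ an integer, contained in $[2R+\delta R/2,\,2R+\delta R]$. Call $I$ \emph{marked} if $[0,t_0]\times I$ contains exactly $8$ atoms, and these lie all in the lower third or all in the upper third of $I$. The intervals are marked independently, each with probability at least $c$. So for a small $c_1\le1/8$ there are at least $m=\lfloor c_1R\rfloor$ marked intervals, except with probability $e^{-cR}$. Select the first $m$ of them. Put $\omega_I=1$ if the atoms lie in the lower third, and $\omega_I=0$ otherwise.

Let $\Pi^0$ be obtained by shifting each selected cluster with $\omega_I=1$ up by $2/3$, and let $N^0$ be its history at time $t_0$. Let $\cal G$ be generated by $\Pi^0$ and $U$. Given $\cal G$, the $\omega_I$ are independent fair bits. On the middle third of a selected $I$, the function $N^0$ equals a constant $n_I$, and $N_{t_0}=n_I+8\omega_I$.

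\smallskip\noindent
\emph{Step 3: the value hardly depends on the bits.} Define the $\cal G$-measurable function $W(t):=V(t,N^0)$ for $t_0\le t\le t_1$. In this step and the next we work on $E$, with $m$ intervals selected. Lemma \ref{band} gives
\[
W(t)\le V(t,N_{t_0})\le V(t,N_{t-})\le3R ,
\]
where $N_{t_0-}$ is read as $N_{t_0}$. By (\ref{L1}), $V(t,N_{t_0})\le W(t)+8m/R\le W(t)+1$. By (ii), $N_{t_0}(y)\ge N^0(y)\ge y/4-C$, so a nearly optimal rule for $(t,N_{t_0})$ has $\E\xi\le CR$. By (iii), replacing $N_{t_0}$ with $N_{t-}$ adds at most $C\delta$ to its risk. We fix $\delta$ so that this is at most $1$. Then
\begin{equation}\label{W}
W(t)\le V(t,N_{t-})\le W(t)+2 .
\end{equation}

Next we bound the speed of $W$. Let $t<t'$, and choose $C$ so that $N^0(CR)\ge3R$. Start any rule from $(t,N^0)$, and suppose that no score below $CR$ arrives during $(t,t']$. Stopping by time $t'$ then costs at least $3R\ge W(t')$, and continuing costs at least $W(t')$ on average. Hence $W(t)\ge e^{-CR(t'-t)}W(t')$, and so
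\begin{equation}\label{speed}
W(t')-W(t)\le CR^2(t'-t).
\end{equation}

\smallskip\noindent
\emph{Step 4: every bit matters for a while.} By (\ref{W}), (ii) and Lemma \ref{band}, up to errors $O(R^{2/3})$ we have $W(t_0)=2R$, $W(t_1)\ge2R+2\delta R$, and $n_I\in[2R+\delta R/2,\,2R+\delta R]$. So for large $R$ the function $W$ passes from below $n_I+5$ to above $n_I+6$. By (\ref{speed}) it spends time at least $cR^{-2}$ between these levels. Therefore the $\cal G$-measurable set
\[
Q_I:=\{t\in(t_0,t_1]:W(t)\in[n_I+5,n_I+6]\}\times(\text{middle third of }I)
\]
has area at least $cR^{-2}$.

Let $(t,x)\in Q_I$. By (iii), no score below $3R$ arrives during $(t_0,t_1]$, so $N_{t-}(x)=n_I+8\omega_I$. Also $1\le x/r\le3$, and by (\ref{W}) the value $V(t,N_{t-}^{+x})$ lies in $[n_I+5,n_I+9]$. It follows that
\begin{equation}\label{sign}
D\le-1\ \text{ on }Q_I\text{ if }\omega_I=0,\qquad D\ge1\ \text{ on }Q_I\text{ if }\omega_I=1 .
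\end{equation}

\smallskip\noindent
\emph{Step 5: counting.} For each possible value $s$ of $S$, the decision function on $(t_0,t_1]$ is $\cal G$-measurable. Put $g_I(s)=0$ if it accepts on at least half of $Q_I$, and $g_I(s)=1$ otherwise. By Hoeffding's inequality and a union bound over $s$, the vector $g(S)$ differs from $\omega$ in at least $m/4$ places, except with probability $2^be^{-m/8}$. This is at most $e^{-cR}$ when $M$ is large.

On $E\cap\{\sigma>t_1\}$, each such place contributes at least $cR^{-2}$ to the integral in (\ref{excess}), by (\ref{sign}). The sets $Q_I$ are disjoint. With (\ref{alive}) we get
\[
\Delta\ge cR^{-1}\big(cR^{-2}-\Delta-2e^{-cR}\big),
\]
whence $\Delta\ge cR^{-3}$.
\end{proof}

\subsection{An automaton}\label{upper}

\begin{prop}\label{up}
For every sufficiently large $B$ there is a randomised automaton with at most $e^{CB}$ states and risk at most $v+CB^{-3}$.
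\end{prop}

The automaton stores a rounded history, and acts as if this were the true one. Put
\[
w(y):=\min(u^4,u^{9/8}),\qquad u=(1+y)/B .
\]
Define \emph{cells} $[y_j,y_{j+1})$ by $y_0=0$ and $y_{j+1}=y_j+w_j$, where $w_j=w(y_j)$. Stop at the first $y_j\ge B^{7/3}$, and call it $\Lambda$. For large $B$, every cell has $w_j\le(1+y_j)^{2/3}$. In particular $w$ varies by a bounded factor within a cell.

Let $m_j=\lceil2w_j\rceil$. To round the $i$th score arriving in cell $j$, divide the cell into $\lceil i/m_j\rceil^2$ equal parts. Move the score at random to one of the two endpoints of its part, preserving its mean. Thus crowded cells are recorded more precisely. However many scores arrive, we have
\begin{equation}\label{disp}
\text{total displacement in cell }j\ \le\ m_jw_j\sum_{l\ge1}l^{-2}\le C(w_j+w_j^2).
\end{equation}

Let $\widehat N_t(y)$ be the number of rounded scores below $y$, plus $t(y-\Lambda)_+$. It agrees with $N_t^\Lambda$ above $\Lambda$, and
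\begin{equation}\label{interlace}
\widehat N_t(y_j)\le N_t^\Lambda(y_j)\le\widehat N_t(y_j+).
\end{equation}
The bound on $w_j$ gives $\|\widehat N_t\|_t\le C\kappa$. The rule $\sigma$ uses the threshold $\widehat\theta_t=\theta(t,\widehat N_{t-})$ of the problem with loss $\ell^\Lambda$. If its memory overflows, in the sense defined below, it switches permanently to the hyperbolic rule. In both cases the threshold lies between $h^-_{C\kappa}$ and $C\kappa r$.

\begin{proof}[Proof of Proposition \ref{up}]
\emph{Step 1: the number of states.} For each cell we record the number $n_j$ of arrivals, how many of the first $m_j$ were rounded down, and the rounded positions of the others. Given $n_j=n$, the number of possible records is at most
\[
K_j(n):=(1+n\wedge m_j)\prod_{m_j<i\le n}5(i/m_j)^2 .
\]
Put
\[
{\cal L}:=\sum_j\big[n_j\log(1+1/w_j)+\log K_j(n_j)\big].
\]
This is nondecreasing in every $n_j$. The memory \emph{overflows} when $\cal L$ exceeds $C_0B$, for a constant $C_0$ to be chosen. The number of records without overflow is at most
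\[
e^{C_0B}\prod_j\sum_{n\ge0}(1+1/w_j)^{-n}=e^{C_0B}\prod_j(1+w_j).
\]
Comparison with integrals gives
\begin{equation}\label{sums}
\sum_{w_j<1}w_j^{7/8}+\sum_{w_j\ge1}\log(1+w_j)\le CB ,
\end{equation}
so there are at most $e^{CB}$ states.

At time $1$ the $n_j$ are independent Poisson variables with means $w_j$. With $w_j'=w_j(1+1/w_j)^{1/8}$, cell $j$ contributes to $\E e^{{\cal L}/8}$ the factor
\[
e^{-w_j}\sum_{n\ge0}\frac{(w_j')^n}{n!}K_j(n)^{1/8}.
\]
If $w_j<1$, then $w_j'\le2w_j^{7/8}$ and $K_j(n)\le3\cdot5^n(n!)^2$, so the factor is at most $1+Cw_j^{7/8}$. If $w_j\ge1$, then $w_j'\le w_j+1/8$, and beyond $n=m_j$ consecutive terms have ratio at most $5^{1/8}w_j'/m_j<0.7$. The factor is then at most $C(1+w_j)$. By (\ref{sums}), $\E e^{{\cal L}/8}\le e^{CB}$. We can therefore choose $C_0$ so that overflow has probability at most $e^{-B}$. Deleting atoms does not increase this probability.

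\smallskip\noindent
\emph{Step 2: the error in the value.} Fix $t$, and write $N=N_{t-}^\Lambda$ and $\widehat N=\widehat N_{t-}$. Put
\[
\varphi(z):=B^{1/2}\min\{(z/B)^{9/4},(z/B)^{15/8}\},\qquad
\Gamma_t:=\sup_{z\ge0}\frac{|\int_0^z(\widehat N-N)\dd y|}{\varphi(1+z)} .
\]
We claim that
\begin{equation}\label{Gamma}
\E[\Gamma_t^4\,|\,\Pi]\le C\kappa^2 .
\end{equation}
The integral is the sum of the signed rounding errors in the cells wholly below $z$, plus a term from the cell containing $z$. The latter is present only for $z<\Lambda$. By (\ref{disp}) it is at most $C\min(u^4,u^{9/4})$, where $u=(1+z)/B\le CB^{4/3}$. This is at most $C\varphi(1+z)$.

Given $\Pi$, the rounding errors are independent and centred. For $2^i\le1+z<2^{i+1}$ and $u=2^i/B$, the sum has at most $C\kappa2^i$ terms, each bounded by $C\min(u^4,u^{9/8})$. By Doob's inequality, its maximum over this range of $z$ has conditional $L^4$ norm at most
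\[
C(\kappa B)^{1/2}\min(u^{9/2},u^{13/8})=C\kappa^{1/2}\varphi(2^i)\min(u^{9/4},u^{-1/4}).
\]
The last factor has a bounded sum over $i$, which proves (\ref{Gamma}). Lemma \ref{sens} now gives
\begin{equation}\label{eta}
\eta:=\sup_x|V(t,\widehat N^{+x})-V(t,N^{+x})|\le C\kappa^9\Gamma_t\,\varphi(r)/r .
\end{equation}

\smallskip\noindent
\emph{Step 3: the cost of wrong decisions.} Let $D,\widehat D$ correspond to $N,\widehat N$. Before overflow, the wrong decisions at time $t$ fill the interval $J$ between $\theta(t,N)$ and $\widehat\theta_t$. On $J$ the two functions have opposite signs, so
\[
|D|\le|D-\widehat D|\le|N-\widehat N|+\eta .
\]
Outside a single cell, whose closure contains $\widehat\theta_t$, we even have $|D|\le\eta$. To see this, suppose that $x\in J$ and $x<y_j<\widehat\theta_t$. Choose $x'\in(y_j,\widehat\theta_t)$. Then (\ref{interlace}) and monotonicity give $0\le D(x)\le\widehat D(x')+\eta\le\eta$. The case $\widehat\theta_t<y_j<x$ is symmetric, and above $\Lambda$ the histories agree.

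The slope of $D$ is at least $1/r$, so the part of $J$ where $|D|\le2\eta$ has length at most $2r\eta$. The rest of $J$ lies in the exceptional cell, and there $|D|\le2|N-\widehat N|$. The integral of $|N-\widehat N|$ over a cell is at most the total displacement in it. Using (\ref{disp}), (\ref{eta}) and $\widehat\theta_t\le C\kappa r$, we obtain
\[
\int_J|D|\dd x\le4r\eta^2+C\big(w(\widehat\theta_t)+w(\widehat\theta_t)^2\big)\le C\kappa^{18}(1+\Gamma_t^2)\,g(r/B),
\]
where $g(u):=\min(u^{7/2},u^{11/4})$. After overflow we use the crude bound $C\kappa^3r^2$ for the integral of $|D|$ over wrong decisions.

\smallskip\noindent
\emph{Step 4: the risk.} By (\ref{mom}), $\sigma$ has finite risk. Insert the bounds of Step 3 in (\ref{excess}), and apply Lemma \ref{surv} together with Lemma \ref{tail} and (\ref{Gamma}). The excess risk of $\sigma$ for the loss $\ell^\Lambda$ is at most
\[
C\int_0^1r^{-2}g(r/B)\dd t+Ce^{-B/4}\le CB^{-3}\int_0^\infty u^{-4}g(u)\dd u+Ce^{-B/4}\le CB^{-3}.
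\]
Finally, $|\ell-\ell^\Lambda|\le2\kappa(1+x)^{2/3}{\bf 1}(x>\Lambda)$. Apply (\ref{mom}) with $q=1.96$ to $\sigma$ and to the optimal rule $\tau^*$ for $\ell$. For each of them, changing the loss changes the risk by at most $C\Lambda^{2/3-q}\le CB^{-3}$. Thus
\[
\E\ell(\sigma)\le\E\ell^\Lambda(\sigma)+CB^{-3}\le\E\ell^\Lambda(\tau^*)+CB^{-3}\le v+CB^{-3}.\qedhere
\]
\end{proof}

Taking $B=cb$ for large $b$, and the hyperbolic rule for small $b$, gives $v(b)\le v+C(1+b)^{-3}$.

\subsection{Return to discrete time}\label{discrete}

\begin{proof}[Proof of Theorem \ref{main}]
We use the slot embedding of \cite{G07,GC1}; a similar passage to the limit for truncated losses appears in \cite{GC2}. Divide $[0,1]$ into $n$ equal slots, and let $X_j$ be the lowest score in slot $j$. These are independent exponential variables with mean $n$.

Given $X_j$, a discrete observer can simulate the rest of slot $j$, run a PPP rule through it, and accept $X_j$ if that rule stops. The rank of $X_j$ among the slot minima is at most the rank of the atom chosen by the PPP rule. No extra memory is carried between slots. Hence $v_n(b)\le v(b)$, which proves the upper bound.

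For the lower bound, let $\rho$ be an $n$-step rule with $b$ bits and risk at most $4$. Fix a large $r_*$ and a level $L\ge r_*^3$. Let $T$ be a slot boundary nearest to $1-1/r_*$, and write $r=r(T)$. Below, $o(1)$ refers to $n\to\infty$, uniformly in $\rho$.

Define a PPP rule $\sigma$ as follows. In a slot $j\le nT$, it accepts the first atom with score $x<L$ if $a_j(X_1,\dots,X_{j-1},x;U)=1$, and it rejects all other atoms. After $T$ it follows the hyperbolic rule. Proposition \ref{low} applies to $\sigma$, with $t_0$ a slot boundary and $R\in[M(1+b),2M(1+b)]$. So
\begin{equation}\label{siglow}
\text{risk}(\sigma)\ge v+c(1+b)^{-3}.
\end{equation}

Put $\mu=X_\rho\wedge L$ and $A=\{\rho>nT\}$. Let $Y$ be the final rank of the atom chosen by the hyperbolic rule started at $T$. Except with probability $L^2/n$, no slot contains two atoms below $L$. When that is so, the rank of $X_\rho$ is at least $1+N_1(\mu)$, and the rank obtained by $\sigma$
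\begin{itemize}
\item equals $Y$ on $A$;
\item equals $1+N_1(\mu)$ on $A^c\cap\{X_\rho<L\}$;
\item is at most $1+N_1(\mu)+Y$ on $A^c\cap\{X_\rho\ge L\}$.
\end{itemize}
Since $\E Y^{3/2}$ is bounded for fixed $r_*$, it follows that
\begin{equation}\label{compare}
\text{risk}(\sigma)\le\text{risk}(\rho)+\E[Y-N_T(\mu);A]+\E[Y;X_\rho\ge L]+o(1).
\end{equation}
From $N_1(y)\ge y/2-C\kappa^3$ we get $\E\mu\le C$. Hence $\Prob[X_\rho\ge L]\le C/L$, and the last expectation in (\ref{compare}) tends to $0$ as $L\to\infty$.

With $j$ slots left, the conditional mean of $\mu$ is at least $u_j$, where $u_0=L$ and $u_{j+1}=\E(X_1\wedge u_j)\ge u_j-u_j^2/(2n)$. Thus $1/u_{j+1}\le1/u_j+1/(2n-L)$. For large $n$ this gives $\E[\mu\,|\,{\cal F}_T]\ge2r-5$ on $A$, and therefore $\Prob[A]\le C/r$. Put $k=\max(1,\|N_T\|_T)\le\kappa$. By (\ref{linear}), $\E[N_T(\mu)\,|\,{\cal F}_T]\ge2r-Ckr^{2/3}$ on $A$. By Lemma \ref{band}, $\E[Y\,|\,{\cal F}_T]\le2r+5kr^{2/3}$. H\"older's inequality yields
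\[
\E[Y-N_T(\mu);A]\le Cr^{2/3}\,\E[\kappa;A]\le Cr^{2/3}\,\Prob[A]^{5/6}\le Cr^{-1/6}.
\]
Now let $n\to\infty$, then $L\to\infty$, then $r_*\to\infty$ in (\ref{siglow}) and (\ref{compare}). This proves the lower bound. Without the memory restriction, the same two comparisons show that $\lim v_n$ is the PPP value.
\end{proof}

\begin{ex}
In the best-choice problem memory is much cheaper. The optimal PPP rule accepts the first record under $h(t)=c_0/(1-t)$, where $c_0=0.8043\ldots$; see \cite{GC1}. Let $m=2^b\ge2$. Store the running minimum $\mu_t$ rounded up to the next of the $m$ values $2\log(m/(m-j))$, $1\le j\le m$, the last being $\infty$. Accept a score that lies below both $h(t)$ and the stored value.

For $\mu_t=y\le2\log m$ the rounding error is at most $4e^{y/2}/m$. For $y<h(t)$ the density of $\mu_t$ is $te^{-ty}\le e^{c_0-y}$. The event that $2\log m<\mu_t<h(t)$ for some $t$ has probability at most $e^{c_0}/m^2$. So the two rules disagree with probability at most
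\[
\frac4m\int_0^\infty e^{c_0-y/2}\dd y+\frac{e^{c_0}}{m^2}<21\cdot2^{-b}.
\]
Accuracy $\varepsilon$ thus takes $O(\log(1/\varepsilon))$ bits, against order $\varepsilon^{-1/3}$ in Robbins' problem.
\end{ex}

\section{Approximating the optimal value}

We now prove Theorem \ref{alg}. The point is that the optimal rule faces very few decisions that Lemma \ref{band} does not already settle. It suffices to reach accuracy $C\varepsilon$ for small $\varepsilon$.

\subsection{Reduction to a short problem}

Take $k=C\log(1/\varepsilon)$ such that $\Prob[\kappa>k]\le\varepsilon^4$. By (\ref{area}), the band between $h_k^-$ and $h_k^+$ has area $\alpha=O((\log\log(1/\varepsilon))^2)$. It contains $d$ or more atoms with probability at most $(e\alpha/d)^d$. This is at most $\varepsilon^4$ for some
\[
d=O\Big(\frac{\log(1/\varepsilon)}{\log\log(1/\varepsilon)}\Big).
\]
List the atoms under $h_k^+$ as $(T_i,x_i)$, $i\ge1$, and let $\nu$ be the index of the first one under $h_k^-$. Put
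\[
Y_i:=\min\{\varepsilon^{-3},\ \ell(T_{i\wedge\nu},x_{i\wedge\nu})\},\qquad Z_0:=\min_{1\le\iota\le d}\E Y_\iota ,
\]
where $\iota$ ranges over stopping times of $({\cal F}_{T_i})$.

\begin{lemma}\label{short}
We have $|Z_0-v|\le2\varepsilon$ and $\|\max_iY_i\|_2\le\varepsilon^{-o(1)}$. The rule that accepts atom number $\iota\wedge\nu$ has risk at most $\E Y_\iota+\varepsilon$.
\end{lemma}

\begin{proof}
Let $X=\max_{i\le\nu}\ell(T_i,x_i)$, so that $X\le Ck\kappa\,r(T_\nu)$. By (\ref{area}), $\Prob[r(T_\nu)>R]\le Ck^6R^{-2}$. H\"older's inequality gives $\E X^p\le C_pk^8$ for every $1\le p<2$. Hence $\E(X-\varepsilon^{-3})_+\le\varepsilon^{3/2}\E X^{3/2}\le\varepsilon$. This proves the last claim, and shows that $v\le Z_0+\varepsilon$. Also $\E\max_iY_i^2\le\varepsilon^{-3(2-p)}C_pk^8$, and $p$ can be taken arbitrarily close to $2$.

Let $\iota$ be the first $i\le d$ with $\tau^*\le T_i$, or $d$ if there is none. If $\kappa\le k$ and $\nu\le d$, then by Lemma \ref{band} the rule $\tau^*$ accepts atom number $\iota\le\nu$. The opposite event has probability at most $2\varepsilon^4$, so $Z_0\le v+2\varepsilon$.
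\end{proof}

\subsection{The estimator}

The continuation values of the short problem are $Z_d=\infty$ and
\[
Z_i=\E[Y_{i+1}\wedge Z_{i+1}\,|\,{\cal F}_{T_i}],\qquad 0\le i<d,\quad T_0=0 .
\]
Define estimators $\widehat Z_{i,n}$, $n\ge0$, recursively, with $\widehat Z_{d,n}=\infty$. Given the past at step $i$, let $\widehat Z_{i,n}$ be the sum over $l=0,\dots,n$ of the averages of $2^{n-l}$ copies of
\[
Y_{i+1}\wedge(\widehat Z_{i+1,l})_+-Y_{i+1}\wedge(\widehat Z_{i+1,l-1})_+ ,
\]
the second term being omitted for $l=0$. Each copy simulates one further step and runs both inner estimators from the resulting past. All copies are conditionally independent.

Let $e_{i,n}=\|\widehat Z_{i,n}-Z_i\|_2$, with $e_{d,n}=0$, and let $s=\|\max_iY_i\|_2$. The conditional means telescope, so the bias has norm at most $e_{i+1,n}$. Bounding the standard deviation level by level gives
\[
e_{i,n}\le e_{i+1,n}+2^{-n/2}s+\sum_{l=1}^n2^{-(n-l)/2}(e_{i+1,l}+e_{i+1,l-1}).
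\]
Let $w_{i,n}$ be the number of simulated steps, with $w_{d,n}=0$. The last inequality and a direct count give
\[
2^{n/2}e_{i,n}\le s+4\sum_{l=0}^n2^{l/2}e_{i+1,l},\qquad
2^{-n}w_{i,n}\le2+2\sum_{l=0}^n2^{-l}w_{i+1,l}.
\]
Since $\sum_{l\le n}\binom{l+j}{j}=\binom{n+j+1}{j+1}$, induction on $d-i$ yields
\[
e_{i,n}\le2^{-n/2}sQ,\qquad w_{i,n}\le2^{n+1}Q,\qquad Q:=5^d\binom{n+d}{d}.
\]
For $n=O(\log(1/\varepsilon))$ we have $Q=\varepsilon^{-o(1)}$, because $d=o(\log(1/\varepsilon))$. So some $n=(2+o(1))\log_2(1/\varepsilon)$ makes every $e_{i,n}\le\varepsilon/d$, with $w_{i,n}\le\varepsilon^{-2-o(1)}$. The algorithm returns $\widehat Z_{0,n}$.

For the rule, stop at the first $i$ such that $Y_i\le\widehat Z_{i,n}$, $i=\nu$ or $i=d$. A wrong decision in the short problem costs $|Y_i-Z_i|\le|\widehat Z_{i,n}-Z_i|$. The total excess is therefore at most $\sum_ie_{i,n}\le\varepsilon$, and Lemma \ref{short} bounds the risk by $v+4\varepsilon$.

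It remains to bound the cost of one simulated step. The next atom under $h_k^+$ is found by thinning the atoms under $17kr$, in $O(k)$ expected trials. To evaluate its loss we need, for each of at most $d$ time intervals $(T_{j-1},T_j)$, the number of atoms above $h_k^+$ with score below a given $x$. Given the listed atoms, these counts are independent Poisson processes in $x$, with elementary mean functions. We sample them only at the levels requested, and keep the results in a search tree shared by all descendants of that interval in the recursion. A new level takes one Poisson or binomial draw, conditional on the neighbouring stored levels. This reproduces the exact joint law, at an expected cost of $(\log(1/\varepsilon))^{O(1)}$ per step. When the rule is run on actual data, the counts for the observed past are read from the data. The proof of Theorem \ref{alg} is complete. \hfill$\Box$

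\begin{rem}
The results concern orders of magnitude. We have not optimised the constants or implemented the algorithm, and we claim no new numerical bound on $v$. We do not know whether $b^3(v(b)-v)$ has a limit, or whether $v$ can be computed in polynomial time without randomisation. By Theorem \ref{main}, no method that tabulates a finite-state rule can achieve the latter.
\end{rem}

\end{document}
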